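\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\title{Entropy and the nonuniform specification property\\ for expanding measures of $C^1$ maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oliveira proved that an ergodic measure with positive Lyapunov exponents of a $C^1$ map has the nonuniform specification property, provided the critical set is non-flat and the map is strongly transitive on the support. We remove transitivity and show that entropy can replace non-flatness. In dimension $d$ it suffices that the entropy exceed $s$ times the largest exponent, where $s\ge d-1$ bounds the box dimension of the set along which the map folds. For $d\geq 2$ the factor $s$ is optimal in the whole range $[d-1,d]$. In dimension one, positive entropy suffices for every continuous map.

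Some hypothesis is needed: there is a $C^1$ circle map with an expanding measure and no periodic points. We also show that the sublinear bound on the gap cannot be improved.
\end{abstract}

\section{Introduction}

How much of the typical behaviour of a dynamical system can be seen on its periodic orbits? On a uniformly hyperbolic basic set, Bowen's specification property \cite{Bo} says that every orbit segment of length $n$ is followed by a periodic orbit of period at most $n$ plus a constant. Katok's closing lemma \cite{Ka} retains part of this for hyperbolic measures of $C^{1+\alpha}$ diffeomorphisms.

Saussol, Troubetzkoy and Vaienti \cite{STV} formulated a version of specification adapted to an invariant measure. Let $f\colon M\to M$ be continuous. A function $q\colon M\to[0,\infty)$ is \emph{$\eta$-slowly varying} if $q\circ f\le e^\eta q$. The associated \emph{nonuniform dynamical ball} is
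\[
\widetilde B_n(x,\epsilon,q)=\{y:\ \dist(f^jy,f^jx)<\epsilon\, q(f^jx)^{-2}\text{ for }0\le j\le n\}.
\]
For $q\equiv1$ this is the ordinary dynamical ball $B_n(x,\epsilon)$. Let $P_n(x,\epsilon,q)$ be the least period of a periodic point in $\widetilde B_n(x,\epsilon,q)$, or $\infty$ if there is none. An invariant probability $\mu$ has the \emph{nonuniform specification property} if, for $\mu$-almost every $x$, every $\epsilon>0$ and every family $(q_\eta)_{\eta>0}$ of $\eta$-slowly varying functions,
\[
\limsup_{\eta\to0}\ \limsup_{n\to\infty}\frac{P_n(x,\epsilon,q_\eta)}{n}\le1 .
\]

Let $M$ be a closed Riemannian manifold of dimension $d$ and let $f$ be $C^1$. We call $\mu$ \emph{expanding} if it is ergodic and its Lyapunov exponents $\lambda_1\le\dots\le\lambda_d$ are positive. Oliveira \cite{Ol} proved that an expanding measure has the nonuniform specification property under two further assumptions. The first is that the critical set is non-flat, which gives polynomial control of $Df$ in terms of the distance to that set. The second is that $f$ is \emph{strongly transitive} on $\supp\mu$: every open set meeting the support covers it with finitely many forward images.

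Oliveira and Tian \cite{OT} then treated hyperbolic measures of diffeomorphisms that are $C^{1+\alpha}$, or $C^1$ with a dominated Oseledets splitting, with no transitivity assumption. Varandas \cite{Va} applied related properties to large deviations. For non-invertible maps with H\"older derivative, Chung \cite{Ch} extended Katok's theory without conditions on the critical orbits; see also Gelfert \cite{Ge} and Dobbs \cite{Do}. In the presence of critical points, these arguments rely on quantitative control of the derivative near them. In class $C^1$ such control is unavailable, and Pesin theory is known to fail \cite{Pu,BCS}.

We show that entropy can take the place of this control. A compact set $S\subset M$ is a \emph{fold set} of $f$ if there is $\epsilon_0>0$ such that $\det Df$ does not take both a positive and a negative value on any connected subset of $M\setminus S$ of diameter less than $\epsilon_0$. The sign is read in a chart around the subset and a chart around its image. The boundary of the critical set is always a fold set. If $M$ is oriented and $\det Df\ge0$, then the empty set is one, however large or flat the critical set may be.

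To recover Oliveira's theorem as well, put $m(A)=\|A^{-1}\|^{-1}$, with $m(A)=0$ for singular $A$, and
\[
r(x)=\sup\{t\in[0,1]:\ m(Df(y))\ge t\text{ for all }y\in B(x,t)\}.
\]

\begin{maintheorem}\label{t.main}
Let $f\colon M\to M$ be a $C^1$ map and $\mu$ an expanding measure. Assume one of the following.
\begin{itemize}
\item[{\rm(E)}] For some $s\ge d-1$, we have $h_\mu(f)>s\lambda_d$ and $f$ has a fold set of upper box dimension at most $s$.
\item[{\rm(I)}] The function $\log r$ is $\mu$-integrable.
\end{itemize}
Then $\mu$ has the nonuniform specification property.

Moreover, there is an integer $\kappa\ge1$, equal to $1$ if all iterates of $f$ are ergodic, with the following property. Let $q$ be measurable and $\eta$-slowly varying for some $\eta$. For almost every $x$ and every $\epsilon>0$ there is a sequence $K(n)=o(n)$ such that $\widetilde B_n(x,\epsilon,q)$ contains a fixed point of $f^N$ for every multiple $N\ge n+K(n)$ of $\kappa$.
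\end{maintheorem}

No transitivity is assumed. Condition (I) holds for non-flat maps and for all $C^{1+\alpha}$ maps (Lemma~\ref{l.I}), so Theorem~\ref{t.main} contains the main theorem of \cite{Ol}. That case is a moderate extension of known arguments. The main novelty is (E), which says nothing about the rate at which $Df$ degenerates. In both cases we can shadow any finite number of orbit segments with prescribed gaps (Proposition~\ref{p.spec}).

In dimension one, neither the fold set nor the derivative is needed.

\begin{maintheorem}\label{t.one}
Let $f$ be a continuous map of a compact interval or of the circle. Every ergodic measure with positive entropy has the nonuniform specification property. If $q$ is measurable and slowly varying, then $\limsup_n P_n(x,\epsilon,q)/n\le1$ for almost every $x$ and every $\epsilon>0$.
\end{maintheorem}

For ordinary balls, Blokh \cite{Bl} proved that mixing interval maps have Bowen's specification property. Theorem~\ref{t.one} allows the radii to shrink along the orbit. Chung \cite{Ch2} constructed horseshoes near measures of positive entropy for one-dimensional $C^1$ maps.

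\begin{corollary}\label{c.per}
Under the hypotheses of Theorem~\ref{t.main} or Theorem~\ref{t.one}, $\mu$ is a weak$^*$ limit of invariant measures carried by periodic orbits.
\end{corollary}

One would like to have Theorem~\ref{t.main} with no hypothesis at all, or at least (E) without the fold set, as in dimension one. Both statements are false. By a \emph{modulus} we mean a concave, increasing, continuous function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{H\"older} if $\omega(t)\le t^\alpha$ near $0$ for some $\alpha>0$. A map is $C^{1,\omega}$ if, in charts, its derivative has modulus of continuity $C\omega$ for some $C$.

\begin{maintheorem}\label{t.sharp}
\begin{itemize}
\item[{\rm(a)}] For every $d\ge1$ there is a $C^1$ map of $\TT^d$ with $\det Df\ge0$ and no periodic points, which has an expanding measure with $h_\mu(f)=(d-1)\lambda_d$. The map is strongly transitive on $\supp\mu$.
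\item[{\rm(b)}] Let $d\ge2$, $s\in[d-1,d]$ and $\delta>0$, and let $\omega$ be a modulus that is not H\"older. Every closed $d$-manifold carries a $C^{1,\omega}$ map with a fold set of upper box dimension at most $s$, and an expanding measure with $h_\mu(f)>(s-\delta)\lambda_d$, such that
\[
\limsup_{n\to\infty}\frac{P_n(x,\epsilon,1)}n=\infty
\]
for almost every $x$ and all small $\epsilon$.
\end{itemize}
\end{maintheorem}

Part (a) shows that non-flatness cannot simply be deleted from Oliveira's theorem. It also shows that the inequality in (E) must be strict, and that Theorem~\ref{t.one} fails at zero entropy even when the exponent is positive. Part (b) shows that the factor $s$ in (E) cannot be lowered, even for ordinary balls. Together with case (I), it also shows that in dimension $d\ge2$ a modulus for $Df$ guarantees the property for all expanding measures exactly when it is H\"older. We do not decide the case $h_\mu(f)=s\lambda_d$ with $s>d-1$, nor whether $(d-1)\lambda_d$ can be replaced by $\lambda_2+\dots+\lambda_d$ when $d\ge3$.

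Finally, the bound $o(n)$ on the gap is optimal.

\begin{maintheorem}\label{t.gap}
There is a $C^\infty$ map of a two-dimensional torus which, for every positive sequence $\gamma(n)=o(n)$, has an expanding measure such that
\[
\limsup_{n\to\infty}\frac{P_n(x,\epsilon,1)-n}{\gamma(n)}=\infty
\]
for almost every $x$ and all small $\epsilon$.
\end{maintheorem}

The proof in \cite{Ol} uses the hyperbolic preballs of \cite{ABV,Pi}. We replace them by small sets that are mapped properly onto a ball with nonzero degree. Under (E) these sets come from an entropy count: typical orbits are too numerous to shadow the orbits of a set of small dimension. This idea goes back to Hofbauer \cite{Ho} and, in higher dimension, to Buzzi \cite{Bu}. The passage from a closing lemma to specification uses the nonlacunarity of return times, as in \cite{Ol,OT}. The example in Theorem~\ref{t.sharp}(a) is a variant of Denjoy's construction \cite{De}. The one in (b) collapses the gaps of a Cantor set onto a tree, in the spirit of Whitney \cite{Wh} and Kaufman \cite{Kf}.

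\section{Preliminaries}

We write $(\hat M,T,\hat\mu)$ for the natural extension of $(M,f,\mu)$. Its points are the orbits $\hat x=(x_j)_{j\in\ZZ}$, and $T$ is the shift. We fix a Lipschitz constant $\Lambda\ge1$ for $f$ whenever $f$ is $C^1$. For an expanding measure, $\log|\det Df|$ is bounded above and has integral $\sum\lambda_i>0$, so it is integrable. In particular, almost every orbit avoids the critical set $\mathcal C$.

\begin{lemma}\label{l.I}
An expanding measure satisfies {\rm(I)} if $f$ is non-flat in the sense of \cite{Ol}, or if $f$ is $C^{1+\alpha}$, or if $\supp\mu\cap\mathcal C=\emptyset$.
\end{lemma}

\begin{proof}
In the last case $r$ is bounded below on $\supp\mu$. Non-flatness includes the inequalities
\[
m(Df(x))\ge B^{-1}\dist(x,\mathcal C)^\beta,\qquad |\det Df(x)|\le B\dist(x,\mathcal C)^\beta
\]
for some $B,\beta>0$. The second makes $\log\dist(\cdot,\mathcal C)$ integrable, and the first gives $r\ge c\,\dist(\cdot,\mathcal C)^{\max\{1,\beta\}}$ for some $c>0$. If $Df$ is $\alpha$-H\"older with $\alpha\le1$, then so is $m(Df)$. Hence $r\ge c\,m(Df)^{1/\alpha}$, and $m(Df)\ge\Lambda^{1-d}|\det Df|$.
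\end{proof}

It is convenient to work with arbitrary sequences of positive radii $\varrho=(\varrho_j)_{j\ge0}$. The \emph{rate} of such a sequence is
\[
\theta(\varrho)=\limsup_{j\to\infty}\frac1j\log^+(1/\varrho_j).
\]

\begin{lemma}\label{l.rate}
Let $q$ be $\eta$-slowly varying and $\varrho_j=\epsilon\max\{1,q(f^jx)\}^{-2}$. Then $\theta(\varrho)\le2\eta$ for every $x$. If $q$ is measurable, then $\theta(\varrho)=0$ for almost every $x$.
\end{lemma}

\begin{proof}
The function $u=\log\max\{1,q\}$ satisfies $u\circ f-u\le\eta$, which gives the first claim. If $u$ is measurable, Birkhoff's theorem shows that $(u\circ f^j-u)/j$ converges almost everywhere in $[-\infty,\eta]$. By invariance of $\mu$, this sequence tends to $0$ in measure.
\end{proof}

We shall twice use the following consequence of Stirling's formula. Given a finite alphabet and $\delta>0$, there is $\beta>0$ such that, for large $n$, at most $e^{\delta n}$ words of length $n$ differ from a given one in at most $\beta n$ places.

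\section{Positive Exponents and Shrinking Preballs}

\begin{definition}\label{d.block}
A measurable set $G\subset\hat M$ with $\hat\mu(G)>0$ is a \emph{shrinking block} if there are $C,c>0$, and $\rho>0$ smaller than the injectivity radius, with the following property. For each $\hat x\in G$ there are connected orientable open sets $W_n=W_n(\hat x)\ni x_{-n}$, $n\ge0$, such that
\begin{itemize}
\item $W_0=B(x_0,\rho)$ and $\diam W_n\le Ce^{-cn}$;
\item $f\colon W_{n+1}\to W_n$ is a proper map of nonzero degree.
\end{itemize}
\end{definition}

We construct such a block under each of the two hypotheses, and then use it to close orbits.

\begin{lemma}\label{l.blockI}
If $\mu$ is expanding and satisfies {\rm(I)}, then there is a shrinking block.
\end{lemma}

\begin{proof}
Fix $0<c<\lambda_1$. Since $\log\|Df^{-1}\|\le-\log r$ is integrable, the subadditive ergodic theorem gives $\ell$ with $\int\log\|(Df^\ell)^{-1}\|\,d\mu<-c\ell$. For $\delta\in(0,1]$ put
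\[
R(x)=\Lambda^{-\ell}\prod_{i=0}^{\ell-1}r(f^ix),\qquad
\Phi(x)=\sup_{y\in B(x,\delta R(x))}\log\|Df^\ell(y)^{-1}\|.
\]
If $y\in B(x,R(x))$, then $f^iy\in B(f^ix,r(f^ix))$ for $i<\ell$. Therefore
\[
-\ell\log\Lambda\le\Phi(x)\le-\sum_{i<\ell}\log r(f^ix).
\]
By dominated convergence we can fix $\delta$, smaller than the injectivity radius, with $\int\Phi\,d\mu<-c\ell$.

Lifting the geodesics that start at $f^\ell x$ gives a $C^1$ right inverse of $f^\ell$ on the ball $B(f^\ell x,e^{-\Phi(x)}\delta R(x))$, whose radius is at most $\delta$. This inverse sends $f^\ell x$ to $x$, and its derivative has norm at most $e^{\Phi(x)}$.

Let $\sigma_k=\sum_{i=1}^k\Phi(x_{-i\ell})$. By Birkhoff's theorem for $T^{-\ell}$, we have $\lim\sigma_k/k<-c\ell$ on a set of positive measure, and $\log R(x_{-k\ell})=o(k)$ almost everywhere. Hence there are a set $G$ of positive measure and constants $C_1,\rho>0$, with $\rho$ as small as we like, such that on $G$
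\[
e^{\sigma_k}\le C_1e^{-c\ell k},\qquad \rho e^{\sigma_k}\le\delta R(x_{-k\ell})\qquad(k\ge1).
\]
The second inequality allows us to compose the right inverses along the backward orbit. We obtain right inverses $g_k$ of $f^{k\ell}$ on $B(x_0,\rho)$, with images in $B(x_{-k\ell},\rho e^{\sigma_k})$. Put $W_n=f^{k\ell-n}(g_k(B(x_0,\rho)))$, where $k=\lceil n/\ell\rceil$. Each $f\colon W_{n+1}\to W_n$ is a diffeomorphism, and the first inequality bounds the diameters.
\end{proof}

\begin{lemma}\label{l.entropy}
Let $0<h'<h_\mu(f)$. There is $\epsilon_1>0$ with the following property. Let $Z_n\subset M$ be sets with $\#Z_n\le e^{h'n}$ for large $n$. Then, for almost every $\hat x$ and all large $n$, the point $x_{-n}$ lies in none of the balls $B_n(z,\epsilon_1)$, $z\in Z_n$.
\end{lemma}

\begin{proof}
Choose a finite partition $\mathcal P$ with $\mu(\partial\mathcal P)=0$, and $\delta>0$ with $h_\mu(f,\mathcal P)>h'+2\delta$. Take $\beta$ as at the end of Section~2. Choose $\epsilon_1$ so that the $\epsilon_1$-neighbourhood $U$ of $\partial\mathcal P$ has measure less than $\beta$.

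Apply the theorems of Birkhoff and Shannon--McMillan--Breiman to $T^{-1}$. For almost every $\hat x$ and large $n$, the segment $x_{-n},\dots,x_{-1}$ visits $U$ at most $\beta n$ times, and its $\mathcal P$-name defines a cylinder of measure at most $e^{-(h'+2\delta)n}$. If also $x_{-n}\in B_n(z,\epsilon_1)$, this name differs from the name of $z$ only at visits to $U$. So $x_{-n}$ belongs to a union, independent of $\hat x$, of at most $e^{(h'+\delta)n}$ cylinders of measure at most $e^{-(h'+2\delta)n}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{lemma}\label{l.blockE}
If $\mu$ is expanding and satisfies {\rm(E)}, then there is a shrinking block.
\end{lemma}

\begin{proof}
Let $S$ be the fold set, with constant $\epsilon_0$. Choose $\delta>0$ and $h'$ with
\begin{equation}\label{e.delta}
d\delta+(s+\delta)(\lambda_d+\delta)<h'<h_\mu(f),
\end{equation}
and take $\epsilon_1$ from Lemma~\ref{l.entropy}. For large $n$, cover $M$ by $O(e^{d\delta n})$ open balls of radius $e^{-\delta n}/2$. Let $Y_n$ be the union of $S$ and the boundary spheres of these balls. A connected set disjoint from $Y_n$ has diameter at most $e^{-\delta n}$. Since $s\ge d-1$, the set $Y_n$ can be covered by $O(e^{d\delta n}t^{-s-\delta})$ balls of radius $t$, uniformly in $n$ and $t\in(0,1)$.

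We claim that, for small $\epsilon$ and almost every $\hat x$,
\begin{equation}\label{e.avoid}
B_n(x_{-n},\epsilon)\cap Y_n=\emptyset\qquad\text{for all large }n.
\end{equation}
Since $\lambda_d>0$, there is $\ell$ with $\int\log^+\|Df^\ell\|\,d\mu<\ell(\lambda_d+\delta)$. Fix $\epsilon<\min\{\epsilon_0,\epsilon_1/2\}$, small compared with the injectivity radius, such that
\[
\Phi(x)=\sup_{B(x,2\epsilon)}\log^+\|Df^\ell\|
\]
also has integral less than $\ell(\lambda_d+\delta)$. Put $t_n=\epsilon\Lambda^{-2\ell}e^{-n(\lambda_d+\delta)}$. By \eqref{e.delta}, for large $n$ there is a set $Z_n$ of at most $e^{h'n}$ points such that the open balls of radius $t_n$ around them cover $Y_n$.

For almost every $\hat x$ and large $n$ we have $\sum_{j=1}^n\Phi(x_{-j})<n\ell(\lambda_d+\delta)$. Hence, for some $i\in\{0,\dots,\ell-1\}$,
\[
\sum_{k\ge0,\ i+k\ell<n}\Phi(x_{-n+i+k\ell})<n(\lambda_d+\delta).
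\]
Suppose that $y\in B_n(x_{-n},\epsilon)\cap Y_n$, and take $z\in Z_n$ with $\dist(y,z)<t_n$. The distance between the orbits of $y$ and $z$ is less than $\Lambda^\ell t_n$ at time $i$. As long as it is less than $\epsilon$ at time $i+k\ell$, the next $\ell$ iterates multiply it by at most $\exp\Phi(x_{-n+i+k\ell})$. Since $\Phi\ge0$, induction shows that it is less than $\epsilon\Lambda^{-\ell}$ at all times $i+k\ell\le n$. It is therefore less than $\epsilon$ at all times up to $n$. Thus $x_{-n}\in B_n(z,2\epsilon)$. By Lemma~\ref{l.entropy} this happens for only finitely many $n$, which proves \eqref{e.avoid}.

Choose $n_1$ with $e^{-\delta n_1}<\epsilon/2$ and a set $G$ of positive measure on which \eqref{e.avoid} holds for all $n\ge n_1$. We may assume that on $G$ no $x_{-n}$ is critical, and that $m(Df(x_{-n}))$ is uniformly bounded below for $n\le n_1$. For $\hat x\in G$, let $W_0=B(x_0,\rho)$, and let $W_n$ be the component of $f^{-1}(W_{n-1})$ containing $x_{-n}$. Each map $f\colon W_n\to W_{n-1}$ is proper. If $\rho$ is small enough, uniformly on $G$, then for $n<n_1$ these maps are diffeomorphisms and $\diam W_n<\epsilon$.

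Let $n\ge n_1$, and assume that $\diam W_j<\epsilon$ for all $j<n$. Let $V$ be the component of $W_n\cap B(x_{-n},\epsilon)$ containing $x_{-n}$. Then $V\subset B_n(x_{-n},\epsilon)$, so $V$ misses $Y_n$ and $\diam V\le e^{-\delta n}<\epsilon/2$. It follows that $V$ is open and closed in $W_n$, so $V=W_n$. By induction, for all $n\ge n_1$,
\[
\diam W_n\le e^{-\delta n},\qquad W_n\cap S=\emptyset .
\]
In particular $\det Df$ does not take both signs on $W_n$. Since $x_{-n}$ is not critical, $f(W_n)$ has interior, and by Sard's theorem it contains a regular value. All preimages of this value in $W_n$ count with the same sign, so the degree is not zero.
\end{proof}

\begin{lemma}\label{l.close}
Every shrinking block contains a set $G$ of positive measure with the following property, for some $n_0\geq1$. Suppose that $\hat x^i\in G$, $n_i\ge n_0$ and $T^{n_i}\hat x^i\in G$ for $1\le i\le m$. Then there is a fixed point $p$ of $f^{n_1+\dots+n_m}$ such that
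\[
\dist\big(f^{n_1+\dots+n_{i-1}+j}(p),x^i_j\big)\le Ce^{-c(n_i-j)}\qquad(1\le i\le m,\ 0\le j\le n_i).
\]
\end{lemma}

\begin{proof}
Restrict the block to a set $G$ of positive measure on which $x_0$ lies in a fixed ball $B(w,\rho/4)$. Put $B=B(w,\rho/2)$ and choose $n_0$ with $Ce^{-cn_0}<\rho/4$.

The set $W_{n_i}(T^{n_i}\hat x^i)$ contains $x_0^i$, so its closure lies in $B$. The map $f^{n_i}$ sends it properly, with nonzero degree, onto a ball containing $B$. Let $V_i$ be the part of this set that is mapped into $B$. Then $f^{n_i}\colon V_i\to B$ is proper and has nonzero degree. Let
\[
V=V_1\cap f^{-n_1}(V_2)\cap\dots\cap f^{-(n_1+\dots+n_{m-1})}(V_m),\qquad N=n_1+\dots+n_m .
\]
The map $f^N\colon V\to B$ is proper, and its degree is the product of the previous degrees.

Use normal coordinates centred at $w$. For $y\in\partial V$ and $t\in[0,1]$ we have $f^N(y)\in\partial B$ and $ty\in B$, so $f^N(y)-ty\ne0$. By homotopy invariance of the degree, $f^N$ has a fixed point $p\in V$. The two points in the required inequality both lie in $W_{n_i-j}(T^{n_i}\hat x^i)$.
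\end{proof}

\section{Proof of Theorem~\ref{t.main}}

We prove a statement for several orbit segments. The function $\varphi$ below records the position of an orbit in a cyclic factor of the measure.

\begin{proposition}\label{p.spec}
Suppose that $\mu$ is ergodic and has a shrinking block. There are an integer $\kappa\ge1$, a set $\hat X$ of full measure, and functions $\varphi\colon\hat X\to\ZZ/\kappa\ZZ$ and $a\colon\hat X\to\NN$ with the following property. To each $\hat x\in\hat X$ and each sequence $\varrho$ of finite rate one can assign integers $K(\hat x,\varrho,n)$ with
\[
\limsup_{n\to\infty}K(\hat x,\varrho,n)/n\le\theta(\varrho)/c
\]
such that the following holds. Take any triples $(\hat x^i,\varrho^i,n_i)$, $1\le i\le m$, and put $\hat x^{m+1}=\hat x^1$. Take any integers
\[
t_i\ge n_i+K(\hat x^i,\varrho^i,n_i)+a(\hat x^{i+1}),\qquad t_i\equiv\varphi(\hat x^{i+1})-\varphi(\hat x^i)\pmod\kappa .
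\]
Then $f^{t_1+\dots+t_m}$ has a fixed point $p$ with
\[
\dist\big(f^{t_1+\dots+t_{i-1}+j}(p),x^i_j\big)<\varrho^i_j\qquad(1\le i\le m,\ 0\le j\le n_i).
\]
If all iterates of $f$ are ergodic, then $\kappa=1$.
\end{proposition}

\begin{proof}
Take $G$ and $n_0$ from Lemma~\ref{l.close}. Put
\[
\mathcal R=\{n\ge n_0:\ \hat\mu(G\cap T^{-n}G)>0\},\qquad\kappa=\gcd\mathcal R .
\]
There is $k_0$ such that every multiple of $\kappa$ which is at least $k_0$ is a sum of elements of $\mathcal R$.

Suppose that $G\cap T^{-n}G$ has positive measure for some $n\geq1$. Poincar\'e recurrence, applied to this set, gives $k$ with $k,k+n\in\mathcal R$, so $\kappa$ divides $n$. Hence the visits of almost every orbit to $G$ occur in a single residue class modulo $\kappa$, which we call $-\varphi(\hat x)$. The set $\{\varphi=0\}$ is $T^\kappa$-invariant and has measure $1/\kappa$. This gives the last assertion.

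Let $\hat X$ consist of the orbits whose visits lie in one residue class and have frequency $\hat\mu(G)$ in both time directions. Let $-a(\hat x)$ be the last visit time that is at most $0$. Put
\[
w(n)=n_0+c^{-1}\max_{j\le n}\log^+(C/\varrho_j).
\]
Let $b(n)$ be the first visit time that is at least $n+w(n)$, and put $K(\hat x,\varrho,n)=b(n)-n+k_0$. Since the visits have a positive frequency, the ratio of consecutive visit times tends to $1$. Thus $b(n)=(1+o(1))(n+w(n))$, which gives the bound on $K$.

Given the triples, consider the segment of $\hat x^i$ from time $-a(\hat x^i)$ to time $b_i=b(n_i)$. Both its ends are in $G$. The number $t_i-b_i-a(\hat x^{i+1})$ is a multiple of $\kappa$ and is at least $k_0$. It is therefore the total length of finitely many orbit segments from $G$ to $G$, each of length at least $n_0$. Insert these after the $i$-th segment and apply Lemma~\ref{l.close}. For $0\le j\le n_i$, the resulting periodic orbit passes within
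\[
Ce^{-c(b_i-j)}\le Ce^{-cw(n_i)}<\varrho_j^i
\]
of $x^i_j$. Its iterate of order $a(\hat x^1)$ is the required point $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.blockI} or Lemma~\ref{l.blockE} there is a shrinking block. Almost every $x$ equals $x_0$ for some $\hat x\in\hat X$. Apply Proposition~\ref{p.spec} with $m=1$ and the radii of Lemma~\ref{l.rate}. The congruence says that $t_1$ is a multiple of $\kappa$. For every $\eta$-slowly varying $q$ we obtain
\[
\limsup_{n\to\infty}P_n(x,\epsilon,q)/n\le1+2\eta/c .
\]
If $q$ is measurable, the rate is $0$ almost everywhere, and we take $K(n)=K(\hat x,\varrho,n)+a(\hat x)$.
\end{proof}

\section{Proof of Theorem~\ref{t.one}}

An interval map extends to a circle map with image in that interval, and the extension has the same periodic points. So let $f$ be a continuous map of $\TT=\RR/\ZZ$, with lift $F$. The measure $\mu$ has no atoms. For a compact interval $J\subset\RR$, write $|J|_\mu$ for the measure of its projection. By invariance, $|F(J)|_\mu\ge|J|_\mu$. We write $x_n=f^nx$.

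\begin{lemma}\label{l.half}
For almost every $x$ there is $c(x)>0$ such that, for all $n\ge0$ and $0<t\le1$, both arcs $[x_n-t,x_n]$ and $[x_n,x_n+t]$ have measure at least $c(x)t^2(n+1)^{-2}$.
\end{lemma}

\begin{proof}
The set of $y$ with $\mu([y,y+2^{-i}])<\beta$ meets each dyadic arc of length $2^{-i}$ in a set of measure at most $\beta$. So it has measure at most $2^i\beta$, and the same holds for left arcs. Take $\beta=c\,4^{-i}(n+1)^{-2}$ and sum over $i,n\ge0$. The bound with constant $c$ holds for all dyadic $t$ and all $n$, outside a set of measure $O(c)$. Now let $c\to0$.
\end{proof}

Fix a finite partition $\mathcal P$ into arcs with $h=h_\mu(f,\mathcal P)>0$.

\begin{lemma}\label{l.grow}
There is $\beta_0>0$ with the following property. Let $\theta>0$ and $m_n=\lceil8\theta n/h\rceil$. For almost every $x$ and all large $n$, every arc $J\ni x_n$ with $\mu(J)\ge e^{-3\theta n}$ has an image $f^m(J)$, $m<m_n$, of measure at least $\beta_0$.
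\end{lemma}

\begin{proof}
Take $\beta$ as at the end of Section~2, for the alphabet $\mathcal P$ and $\delta=h/4$. Let $U$ be the set of points that can be joined to $\partial\mathcal P$ by an arc of measure less than $\beta_0$. Choose $\beta_0$ so that $\mu(U)<\beta$. Let $Z_n$ be a set of $O(e^{3\theta n})$ points that meets every arc of measure at least $e^{-3\theta n}$.

For almost every $x$ and large $n$, the following hold.
\begin{itemize}
\item The cylinder of length $n$ containing $x$ has measure at least $e^{-(h+\theta)n}$.
\item The cylinder of length $n+m_n$ containing $x$ has measure at most $e^{-(h+7\theta)n}$.
\item At most $\beta m_n$ of the points $x_n,\dots,x_{n+m_n-1}$ lie in $U$.
\end{itemize}
Suppose that the conclusion fails for $J$, and take $z\in J\cap Z_n$. The names of length $m_n$ of $x_n$ and $z$ differ only at visits to $U$. There are thus at most $e^{(h+\theta)n}$ possibilities for the first $n$ symbols of $x$, and $O(e^{3\theta n}e^{hm_n/4})=O(e^{5\theta n})$ for the next $m_n$. So $x$ lies in a fixed set of measure $O(e^{-\theta n})$, and the Borel--Cantelli lemma applies.
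\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.one}]
Divide the circle into finitely many closed arcs $A$ of positive measure at most $\beta_0/3$. Every interval $J$ with $|J|_\mu\ge\beta_0$ contains a lift of one of them. By ergodicity, $\bigcup_mf^m(A)$ has full measure. Choose a lift $\tilde A$ of each $A$. The endpoints of the intervals $F^m(\tilde A)$ form a countable set. Hence, for almost every $x$ and each $A$, some lift of $x$ is interior to some $F^{m(A)}(\tilde A)$.

Fix such an $x$, satisfying also Lemma~\ref{l.half}, and Lemma~\ref{l.grow} for all rational $\theta$. Let $y_j=F^j(y_0)$ be a lift of its orbit. Given radii $\varrho$ and a rational $\theta>\theta(\varrho)$, put $t_j=t_0e^{-\theta j}$. Take $t_0<1/2$ so small that $t_j<\varrho_j$ for all $j$, and that each $F^{m(A)}(\tilde A)$ contains an integer translate of $J_0=[y_0-t_0,y_0+t_0]$. Define
\[
J_{j+1}=F(J_j)\cap[y_{j+1}-t_{j+1},\,y_{j+1}+t_{j+1}].
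\]
This is an interval containing $y_{j+1}$. Either it equals $F(J_j)$, or it contains one of the two halves of the second interval. By Lemma~\ref{l.half} and induction,
\[
|J_n|_\mu\ge c(x)t_n^2(n+1)^{-2}\ge e^{-3\theta n}\qquad\text{for large }n.
\]
By Lemma~\ref{l.grow}, some $F^m(J_n)$ with $m<m_n$ contains a lift of some $A$. So $F^{m+m(A)}(J_n)\supset J_0+k$ for an integer $k$.

We also have $F(J_j)\supset J_{j+1}$ for every $j$. Pulling $J_0+k$ back along this chain of coverings and applying the intermediate value theorem, we find $p\in J_0$ with
\[
F^j(p)\in J_j\quad(0\le j\le n),\qquad F^N(p)=p+k,\qquad N=n+m+m(A).
\]
Its projection is periodic and follows $x$ within the radii $\varrho$. Moreover $n\le N\le(1+8\theta/h)n+O(1)$. Let $\theta$ decrease to $\theta(\varrho)$ and apply Lemma~\ref{l.rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.per}]
Take a typical $x$ that is generic for $\mu$. For every $\epsilon>0$ and large $n$, the two proofs give $p\in B_n(x,\epsilon)$ with $f^N(p)=p$ and $n\le N\le(1+\epsilon)n$. Let $n\to\infty$ and then $\epsilon\to0$.
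\end{proof}

\section{Examples}

\subsection{Proof of Theorem~\ref{t.sharp}(a)}

Let $\alpha$ be the golden mean and let $\|\cdot\|$ denote the distance to $\ZZ$. There is $c\in(0,1)$ such that the points $0,\alpha,\dots,n\alpha$ of $\TT$ are $c/n$-separated for every $n\geq1$. The $i$-th smallest of the numbers $\|j\alpha\|$, $1\le j\le n$, is then at least $ci/(2n)$, so their product is at least $(c/2e)^n$. Put $g(t)=(4e/c)\|t\|$. Then
\[
\prod_{j=1}^ng(-j\alpha)\ge2^n,\qquad\lambda:=\int_\TT\log g(t)\,dt=\log(2/c)>0 .
\]
Let $\nu$ be the probability measure that gives the point $-n\alpha$, $n\ge0$, a mass proportional to $\prod_{j=1}^ng(-j\alpha)^{-1}$. Since $g(0)=0$ and $\nu(\{\alpha\})=0$, comparing atoms gives
\begin{equation}\label{e.conf}
\nu(A+\alpha)=\int_Ag\,d\nu\qquad\text{for every Borel set }A.
\end{equation}

Let $H\colon\TT\to\TT$ be a continuous monotone map of degree one that sends Lebesgue measure to $\nu$. It collapses an arc to each point $-n\alpha$, and its other fibres are points. By \eqref{e.conf}, the continuous function $g\circ H$ has integral $1$. So there is a monotone $C^1$ circle map $f_1$ with $f_1'=g\circ H$ that sends the arc $H^{-1}(0)$ to the point $H^{-1}(\alpha)$.

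Applying \eqref{e.conf} to $[0,t)$ and $[0,t]$ shows that $f_1$ maps $H^{-1}(t)$ onto $H^{-1}(t+\alpha)$. Hence $f_1$ has no periodic points. Lebesgue measure lifts through $H$ to an invariant measure $\mu_1$, which is isomorphic to the rotation and has exponent $\lambda$. An open set meeting $\supp\mu_1$ contains $H^{-1}(A)$ for some open arc $A$, so finitely many of its images cover the circle. This settles $d=1$.

For $d\ge2$, choose an integer $k\ge e^\lambda$. Take $f(x,y)=(f_1(x),ky)$ on $\TT\times\TT^{d-1}$, and let $\mu$ be the product of $\mu_1$ and Lebesgue measure. It is ergodic because the second factor is mixing. We have $\lambda_d=\log k$ and $h_\mu(f)=(d-1)\log k$. Strong transitivity persists because every open subset of $\TT^{d-1}$ is eventually mapped onto $\TT^{d-1}$.\qed

\subsection{Proof of Theorem~\ref{t.sharp}(b)}

This example and the next one use the following observation.

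\begin{lemma}\label{l.hit}
Let $(L_k)_{k\ge k_0}$ be increasing positive integers, where $k_0\geq1$. Consider a sequence of independent, identically distributed blocks whose duration has finite mean. Suppose that a block has type $k$ with probability $2^{-k}/L_k$. Almost surely there is $C$ such that, for infinitely many $k$, a block of type $k$ is completed by time $C2^kL_k$.
\end{lemma}

\begin{proof}
The index ranges $(2^kL_k,2^{k+1}L_k]$ are disjoint. The $k$-th range contains a block of type $k$ with probability at least $1-e^{-1}$. Apply the second Borel--Cantelli lemma and the law of large numbers.
\end{proof}

We construct a map $F$ of $\RR^d$ that sends everything into a cube and is constant outside it. Such a map can be placed in a chart of any closed $d$-manifold.

\medskip\noindent\emph{Step 1. Boxes and a tree.}
Let $Q=[-1,1]^d$, $Q'=[-\frac12,\frac12]^d$ and $o=(-1,0,\dots,0)$. Fix a large integer $b$, a set $\mathcal D$ with $\lfloor(b/10)^s\rfloor$ elements, and the alphabet
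\[
\mathcal A=\{0,*\}\cup(\mathcal D\times\{1,2\}).
\]
The letters in $\mathcal D\times\{1,2\}$ are called \emph{digits}, and the second coordinate of a digit is its \emph{colour}. For large $b$ we have $\#\mathcal A\le b^s$, and there are homotheties $\phi_a$, $a\in\mathcal A$, of ratio $1/b$ such that the cubes $\phi_a(Q)$ are disjoint and lie in $\inter Q'$.

For a word $w=a_1\dots a_n$ put
\[
\phi_w=\phi_{a_1}\circ\dots\circ\phi_{a_n},\qquad Q_w=\phi_w(Q),\qquad o_w=\phi_w(o),\qquad w^-=a_1\dots a_{n-1}.
\]
Two boxes meet only if one word is a prefix of the other. An infinite sequence $\xi$ determines a point $z(\xi)$, the intersection of the boxes of its prefixes.

Since $d\ge2$, for each letter $a$ there is a polygonal path $E_a$ from $o$ to $o_a$ that runs straight to $(-\frac12,0,\dots,0)$ and then stays in $Q'$, outside the interiors of all the boxes $Q_{a'}$. Put $E_{wa}=\phi_w(E_a)$, $E_\emptyset=\{o\}$ and $\mathcal T=\bigcup_wE_w$.

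Choose piecewise polynomial $C^2$ functions $\chi,\psi\colon\RR^d\to[0,1]$ supported in $\inter Q$, with $\psi=1$ on $Q'$ and $\chi=1$ near $\supp\psi$. Let
\[
\Theta(z)=o+\psi(z)(z-o).
\]
This map takes values in $Q$ and is the identity on $Q'$. Because the paths start with a straight segment, $\Theta(E_w)\subset E_w$ for every $w$.

\medskip\noindent\emph{Step 2. The map.}
Fix a large $k_0$. For $k\ge k_0$ choose increasing integers $L_k\ge k$ such that, with $\ell_k=4^kL_k$,
\begin{equation}\label{e.omega}
\omega(b^{-L_k-\ell_k})\ge b^{-L_k}.
\end{equation}
This is possible because $\omega$ is not H\"older. Indeed, with $A=4^k+1$ there are arbitrarily small $t$ with $\omega(t)\ge t^{1/(2A)}$, and we take $L_k$ with $b^{-A(L_k+1)}<t\le b^{-AL_k}$.

Define a map $\tau$ on words by $\tau(\emptyset)=\emptyset$ and
\[
\tau(aw)=w\quad(a\ne*),\qquad\tau(*^Lw)=0^{3L}w\quad(L\ge1,\ w\text{ not beginning with }*).
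\]
It preserves the prefix order. A word is \emph{cube-free} if it has no nonempty subword of the form $uuu$. Let $\mathcal N$ consist of
\begin{itemize}
\item the single letters and the words $*^L$;
\item the words $*^{L_k}v$ such that $v$ begins with a digit, $|v|\le\ell_k$, and the colours of the digits of $v$ form a cube-free word.
\end{itemize}
Let $\mathcal L\subset\mathcal N$ consist of the letters other than $*$ and the words $*^{L_k}v$ in $\mathcal N$ with $|v|=\ell_k$. Every nonempty prefix of a word of $\mathcal N$ is in $\mathcal N$, and no word of $\mathcal L$ has a proper extension in $\mathcal N$. For $w\in\mathcal L$ we have $\tau(wu)=\tau(w)u$.

For $w\in\mathcal N$ we have $\tau(w)=\tau(w^-)u$, where $u$ is empty, a letter, or $000$. For each such $u$, fix a smooth path $\gamma_u\colon[0,1]\to\mathcal T$ from $o$ to $o_u$ along the sets $E_v$, with $v$ a prefix of $u$. Put $\Gamma_w=\phi_{\tau(w^-)}\circ\gamma_u$ and
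\[
F(z)=o+\sum_{w\in\mathcal N}\Big(\Gamma_w\big(\chi(\phi_w^{-1}z)\big)-o_{\tau(w^-)}\Big)
+\sum_{w\in\mathcal L}b^{-|\tau(w)|}\,\psi(\phi_w^{-1}z)\,(\phi_w^{-1}z-o).
\]
The terms with index $w$ are supported in $\inter Q_w$, and the first sum telescopes along nested boxes. Outside the interiors of the boxes $Q_a$ we have $F=o$. The point $z(*^\infty)$ is sent to the fixed point $z(0^\infty)$. For any other $z$, let $w$ be the longest word of $\mathcal N$ with $z\in\inter Q_w$. Then:
\begin{itemize}
\item[(F1)] if $w\in\mathcal L$ and $\chi(\phi_w^{-1}z)=1$, then $F(z)=\phi_{\tau(w)}\circ\Theta\circ\phi_w^{-1}(z)$;
\item[(F2)] otherwise $F(z)=\Gamma_w(\chi(\phi_w^{-1}z))$, which lies in $E_v$ for some prefix $v$ of $\tau(w)$.
\end{itemize}

\medskip\noindent\emph{Step 3. Regularity and folds.}
The sum of the terms with index $w$ is $b^{-|\tau(w^-)|}$ times one of finitely many fixed $C^2$ functions of $\phi_w^{-1}z$. By concavity, $\min\{1,t/t_0\}\le\omega(t)/\omega(t_0)$. So its $C^{1,\omega}$ norm is
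\[
O\big(b^{|w|-|\tau(w^-)|}/\omega(b^{-|w|})\big).
\]
For $w=*^L$ this is $O(b^{-L})$, because $\omega(t)\ge\omega(1)t$ for $t\le1$. For $w=*^{L_k}v$ it is $O(b^{-L_k})$, by \eqref{e.omega}. Words of equal length have disjoint boxes, so all the words $*^{L_k}v$ together contribute $O(\ell_kb^{-L_k})$. These bounds are summable, and $F$ is $C^{1,\omega}$.

In case (F2) the derivative has rank at most $1<d$, and at $z(*^\infty)$ it vanishes. Therefore
\[
\{\det DF>0\}=\bigcup_{w\in\mathcal L}\phi_w(\{\det D\Theta>0\}).
\]
The boundary $S$ of this set is a fold set. It is contained in $\{z(*^\infty)\}\cup\bigcup_w\phi_w(S_0)$, where $S_0=\partial\{\det D\Theta>0\}$ is a compact semialgebraic set of dimension at most $d-1$. The number of balls of radius $b^{-n}$ needed to cover $S$ is thus
\[
O\Big(\sum_{j=0}^n(\#\mathcal A)^jb^{(d-1)(n-j)}\Big)=O(nb^{sn}).
\]
So $S$ has upper box dimension at most $s$.

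\medskip\noindent\emph{Step 4. The measure.}
Form a random sequence $\xi$ by concatenating blocks of the form $a$ or $*^{L_k}a$, where $a$ is a digit. The types of the blocks are independent, and $*^{L_k}a$ has probability $2^{-k}/L_k$. The $\mathcal D$-components of the digits are independent and uniform. The colours are drawn independently of these from an ergodic measure on cube-free binary sequences, which exists by Thue's theorem \cite{Th}. The shift by one block is ergodic, being the product of a Bernoulli shift and an ergodic system.

Near the points $z(0^j\xi)$, $j\ge0$, the map $F$ is a homothety, and it acts on the symbols as $\tau$ does. It erases a block $a$ in one step and a block $*^{L_k}a$ in $3L_k+2$ steps. In both cases the total expansion is $b$ raised to the length of the block. The mean duration $\bar t$ of a block is finite, so the tower over the block process gives an ergodic $F$-invariant measure $\mu$. All its exponents equal
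\[
\lambda=(1+2^{1-k_0})\,\bar t^{\,-1}\log b .
\]
The itinerary through the boxes $Q_a$ records the successive blocks. Abramov's formula gives $h_\mu(F)\ge\bar t^{\,-1}\log\#\mathcal D$. For large $b$ and $k_0$ we get $h_\mu(F)>(s-\delta)\lambda$.

\medskip\noindent\emph{Step 5. Periodic points.}
We first show that every point of $\mathcal T$ is eventually mapped to the fixed point $o$. Give the letter $*$ weight $4$ and the other letters weight $1$. Then $\tau$ lowers the weight of every nonempty word. Let $z\in E_v$ with $v\ne\emptyset$. If $F(z)\ne o$, the word $w$ in (F1) and (F2) is a proper prefix of $v$, say $v=wu$. In case (F1) we have $F(z)\in E_{\tau(w)u}$, because $\Theta(E_u)\subset E_u$. In case (F2) we have $F(z)\in E_{v'}$ for a prefix $v'$ of $\tau(w)$. In both cases the weight of the index drops, which proves the assertion.

Consequently, every periodic point $z\ne o$ falls under (F1), for some $w\in\mathcal L$. For such a point,
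\begin{equation}\label{e.code}
z\in Q_v\quad\Longrightarrow\quad F(z)\in Q_{\tau(v)}.
\end{equation}
Indeed, if $v$ is a prefix of $w$, then $F(z)\in Q_{\tau(w)}\subset Q_{\tau(v)}$. If $v=wu$ with $u\ne\emptyset$, then $\Theta$ is the identity on $Q_u$, and $F(z)\in Q_{\tau(w)u}$.

Suppose that such a point has $w=*^{L_k}v$ and period $N$. We claim that $N>\ell_k/3$. Assume otherwise. Iterating $\tau$ erases $w$ from the left. It spends one step on a letter other than $*$, and $3L+1$ steps on a run of $L$ stars, during which the intermediate words begin with $0$. So $\tau^N(w)$ is not empty. By \eqref{e.code} its box meets $Q_w$, and so it begins with $*$. It is therefore obtained from $w$ by erasing $m$ letters, with $1\le m\le N$, and it is a prefix of $w$. Thus $w$ has period $m$. Since $|v|\ge3m$, the word $v$ begins with $uuu$, where $u$ begins with a digit. Its colours contain a cube, a contradiction.

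Let $\epsilon$ be smaller than the distances between the boxes $Q_a$, and than their distances to $o$. Let $x$ be typical for $\mu$. By Lemma~\ref{l.hit}, for infinitely many $k$ there is $n\le C2^kL_k$, with $n\geq L_k$, such that the itinerary of $x$ up to time $n$ ends with $*\,0^{3L_k}a$, where $a$ is a digit. A periodic point in $B_n(x,\epsilon)$ has the same itinerary up to time $n$. At the time of that letter $*$ it lies in a box $Q_w$ with $w=*^{L_j}v\in\mathcal L$. By \eqref{e.code} the next letters are $3L_j$ zeros and a digit, so $j=k$. Therefore
\[
\frac{P_n(x,\epsilon,1)}n\ge\frac{\ell_k}{3C2^kL_k}=\frac{2^k}{3C},
\]
which completes the proof.\qed

\subsection{Proof of Theorem~\ref{t.gap}}

For $a=0,1,2$, let $J_a$ be disjoint closed neighbourhoods of the arcs $[\frac{2a+1}7,\frac{2a+2}7]$. On $\RR/\ZZ\times\RR/4\ZZ$ take a $C^\infty$ map $f(u,y)=(7u,g(u,y))$ such that $g(u,0)=0$ for all $u$, and
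\[
g=y/2\ \text{ on }J_0\times[-\tfrac32,\tfrac32],\qquad
g=2y\ \text{ on }J_1\times[-1,1],\qquad
g=2y-1\ \text{ on }J_2\times[\tfrac12,\tfrac32].
\]
Every sequence in $\{0,1,2\}$ is the itinerary of some $u$ through the three arcs. Along a block $0^L1^L2$, with $L\geq0$, the value $y=1$ returns to itself, with derivative $2$ in the fibre.

Choose increasing integers $L_k\ge2$, $k\geq1$, such that $\gamma(n)\le4^{-k}n$ for all $n\ge L_k$. Concatenate independent blocks, taking $L=L_k$ with probability $2^{-k}/L_k$ and $L=0$ otherwise. Start each block at $y=1$. The mean length $\bar t$ is finite, and we obtain an ergodic measure with exponents $\log7$ and $\bar t^{\,-1}\log2$.

Let $x$ be typical, and let $j_0\ge1$ be a time at which a block begins. Take $k$ with $L=L_k>j_0$, and let $n$ be the first time at which a run $0^L$ has been completed. This run occupies the times $n-L,\dots,n-1$ and starts a block. For small $\epsilon$, let $(u_j,y_j)$ be an orbit of period $N$ starting in $B_n(x,\epsilon)$. Up to time $n$, it visits the same sets $J_a$ as the orbit of $x$.

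If $N\le n-L$, a run $0^L$ would have occurred earlier. So $j_0+N-1\ge n-L$. Since $u_{j_0+N-1}=u_{j_0-1}\in J_2$, this time is not in the run, and hence $j_0+N>n$.

We have $y_{n-L}\in[\frac12,\frac32]$, so $|y_n|\le2^{1-L}$. On the other hand, $y_{j_0+N}=y_{j_0}\in[\frac12,\frac32]$. The circle $y=0$ is invariant, so one iterate multiplies the distance to it by at most $A=\max|\partial_yg|\ge2$. It follows that
\[
N-n\ge(L_k-2)\frac{\log2}{\log A}-j_0 .
\]
By Lemma~\ref{l.hit}, for infinitely many $k$ we have $L_k\le n\le C2^kL_k$, and then $\gamma(n)\le C2^{-k}L_k$. Along these values of $n$, the ratio $(P_n(x,\epsilon,1)-n)/\gamma(n)$ tends to infinity.\qed

\end{document}
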